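\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{nota}[lma]{Notation}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\supp}{\operatorname{supp}}

\title[Embeddings via H\"older's inequality]{Embeddings of groupoid $L^p$-operator algebras via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

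\begin{abstract}
We give a short, self-contained proof of the theorem of Gardella and Gundelach which describes, for $p\neq 2$, the expectation-preserving embeddings between reduced $L^p$-operator algebras of twisted \'etale groupoids in terms of groupoid homomorphisms. The equality case of H\"older's inequality shows that, under a unital contractive homomorphism, elements supported on bisections send basis vectors of the regular representation to multiples of basis vectors. This produces an actor and a formula for the homomorphism, from which the theorem is read off. The argument covers $p=1$, and the main equivalence holds without effectiveness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the work of Banach \cite{Ban} and Lamperti \cite{Lam} that an $L^p$-space has few isometries when $p\neq 2$. Algebras of operators on such a space therefore tend to remember the objects from which they were built. This has been a recurring theme in the theory of \emph{$L^p$-operator algebras} since Phillips introduced his analogs of the Cuntz algebras \cite{Phi}.

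Twisted \'etale groupoids are a natural setting for this theme. For $p=2$, Kumjian \cite{Kum} and Renault \cite{Ren} recovered a twist from its C*-algebra together with a distinguished abelian subalgebra. Homomorphisms respecting this extra structure were described by diagrams of twists in the work of Barlak and Li \cite{BarLi,Li}, and by the actors of Meyer and Zhu \cite{MeyZhu} in the work of Taylor \cite{Tay}. For $p\neq 2$, the norm already determines the abelian subalgebra. This led to rigidity theorems for isometric isomorphisms, due to Choi, Gardella and Thiel \cite{CGT} for topologically principal groupoids, to Hetland and Ortega \cite{HetOrt} for twists over them, and to Gardella, Palmstr{\o}m and Thiel \cite{GPT} for ample groupoids.

Gardella and Gundelach \cite{GG} passed from isomorphisms to embeddings. The purpose of this paper is to give an elementary proof of their main theorem, in the following slightly stronger form. Here $E_\G$ and $E_\Hh$ are the canonical conditional expectations.

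\begin{thmintro}\label{thmA} (See Theorem~\ref{main}.)
Fix $p\in[1,\infty)\setminus\{2\}$ and twists $(\G,\Sigma)$ and $(\Hh,\Omega)$ over Hausdorff \'etale groupoids whose unit spaces $X$ and $Y$ are compact. For a unital contractive homomorphism $\ph\colon F^p_\lambda(\G,\Sigma)\to F^p_\lambda(\Hh,\Omega)$, the conditions below are equivalent.
\begin{enumerate}
\item There is a diagram of twists $\Sigma\xleftarrow{\pi}\Lambda\xrightarrow{\iota}\Omega$, with $\pi$ onto and fiberwise bijective, and $\iota$ injective with open image and bijective on units, such that for $f\in C_c(\G,\Sigma)$ the function $\ph(f)$ equals $f\circ\pi\circ\iota^{-1}$ on $\iota(\Lambda)$ and vanishes elsewhere.
\item $\ph$ is an isometry and $E_\Hh\circ\ph=\ph\circ E_\G$.
\item $\ph$ is injective on $C(X)$ and $E_\Hh\circ\ph=\ph\circ E_\G$.
\end{enumerate}
The identity $E_\Hh\circ\ph=\ph\circ E_\G$ is automatic if $\G$ is principal, or if $\G$ is effective and the map $Y\to X$ dual to $\ph|_{C(X)}$ is open.
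\end{thmintro}

This is \cite[Theorem~4.20]{GG} when $p>1$ and both groupoids are effective. For trivial twists, the diagram in (1) still carries a circle-valued cocycle; see Remark~\ref{untwisted}.

The proof in \cite{GG} introduces spatial normalizers by means of Moore--Penrose partial isometries in the bidual. It shows that $\ph$ preserves them, using weak-$*$ limits and a version of the Banach--Lamperti theorem from \cite{BKM}. It then reconstructs both twists from germs of normalizers, and concludes with Taylor's functoriality results and $L^p$-versions of two lemmas of Barlak and Li. None of these steps is needed here.

Our starting point is that $F^p_\lambda(\Hh,\Omega)$ already acts on an $\ell^p$-space, with basis vectors $\delta_\omega$ for $\omega\in\Omega$, so that one can argue with one vector at a time. Suppose that $n$ is supported on a bisection and $n(\sigma)=1=\|n\|_\infty$. When $\sigma$ and $\omega$ lie over matching units, two applications of H\"older's inequality show that $\ph(n)\delta_\omega$ is again a basis vector. We \emph{define} $\sigma\cdot\omega$ by
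\[\ph(n)\delta_\omega=\delta_{\sigma\cdot\omega}.\]
This is an action because $\ph$ is multiplicative, and it determines $\ph$ because $\ph$ is linear. The outcome is a formula that requires no assumption on the expectations.

\begin{thmintro}\label{thmB} (See Theorem~\ref{actor thm}.)
For every $\ph$ as in Theorem~\ref{thmA}, there is an actor $\Sigma\curvearrowright\Omega$ such that
\[\ph(f)(\omega)=\sum_{\sigma\,:\ \sigma\cdot\dd(\omega)=\omega}f(\sigma)\qquad\text{for all } f\in C_c(\G,\Sigma)\text{ and }\omega\in\Omega.\]
\end{thmintro}

The expectations are intertwined exactly when the actor is free, that is, when these sums have at most one term, and Theorem~\ref{thmA} follows quickly.

Several of the ideas have earlier sources. The plan of attaching an actor to $\ph$ and testing it for freeness is that of \cite{GG}. The expression in Theorem~\ref{thmB}, and the link between freeness and expectations, come from \cite{Tay}. Lemma~\ref{holder} is a local form of Banach's description of the isometries of $\ell^p$, and playing the $\ell^p$-norm against its dual is a known way to prove such statements; see \cite{LiSo} for the finite-dimensional case. Our contribution is the direct construction of the actor from this lemma. Beyond basic facts about \'etale groupoids and about $C(X)$, the proofs use no outside results.

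\section{Preliminaries}

In this section, we fix notation, mostly following \cite{GG}, and describe the reduced algebra as an algebra of matrices.

\begin{df}
Let $\G$ be a locally compact Hausdorff \'etale groupoid with unit space $X$, range map $\rr$ and domain map $\dd$. We put $\G x=\dd^{-1}(x)$ for $x\in X$. A \emph{bisection} is a subset on which $\rr$ and $\dd$ are injective. The groupoid is \emph{principal} if its isotropy $\{\gamma:\rr(\gamma)=\dd(\gamma)\}$ equals $X$, and \emph{effective} if the interior of its isotropy equals $X$.

A \emph{twist} $(\G,\Sigma)$ is a locally trivial central extension $\T\times X\to\Sigma\to\G$. We identify the unit space of $\Sigma$ with $X$, and write $\zeta\sigma$ for the action of $\zeta\in\T$ on $\sigma\in\Sigma$. The image of $\sigma$ in $\G$ is $\sigma_\bullet$, and $\widehat\gamma$ stands for any lift of $\gamma\in\G$. A \emph{twist homomorphism} is a continuous groupoid homomorphism commuting with the actions of $\T$.
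\end{df}

For the rest of this section, $X$ is compact and $p\in[1,\infty)$. A function $f\colon\Sigma\to\C$ is \emph{equivariant} if $f(\zeta\sigma)=\overline\zeta f(\sigma)$. In this case $|f|$ is a function on $\G$, and we set $\supp(f)=\{\gamma\in\G:f(\widehat\gamma)\neq0\}$.

\begin{df}
The continuous, compactly supported equivariant functions form a $*$-algebra $C_c(\G,\Sigma)$ under
\[(fg)(\sigma)=\sum_{\rr(\gamma)=\rr(\sigma)}f(\widehat\gamma)\,g(\widehat\gamma^{-1}\sigma)\qquad\text{and}\qquad f^*(\sigma)=\overline{f(\sigma^{-1})}.\]
Let $\ell^p(\Sigma)$ be the space of equivariant functions $\xi$ with $|\xi|\in\ell^p(\G)$. It is the $\ell^p$-direct sum of the subspaces $\ell^p(\Sigma x)$, for $x\in X$. Left convolution by $f\in C_c(\G,\Sigma)$ restricts to an operator $\lambda_x(f)$ on $\ell^p(\Sigma x)$, and its norm on $\ell^p(\Sigma)$ is $\|f\|=\sup_x\|\lambda_x(f)\|$. The algebra $F^p_\lambda(\G,\Sigma)$ is the closure of $C_c(\G,\Sigma)$ in $\mathcal{B}(\ell^p(\Sigma))$.
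\end{df}

\begin{nota}
For $\sigma\in\Sigma$, let $\delta_\sigma$ be the equivariant function that is $1$ at $\sigma$ and vanishes off $\T\sigma$. Then $\delta_{\zeta\sigma}=\zeta\delta_\sigma$, and $\sigma\mapsto\delta_\sigma$ is injective. A choice of lifts identifies $\ell^p(\Sigma)$ with $\ell^p(\G)$, and the vectors $\delta_{\widehat\gamma}$ with the standard basis. For $f\in C_c(\G,\Sigma)$ and $\tau\in\Sigma$, we have
\begin{equation}\label{regular}
f\delta_\tau=\sum_{\gamma\in\G\rr(\tau)}f(\widehat\gamma)\,\delta_{\widehat\gamma\tau}.
\end{equation}
In particular $\|f\|_\infty\leq\|f\|$. Passing to limits, each $a\in F^p_\lambda(\G,\Sigma)$ is given by a continuous equivariant function, again denoted by $a$, through
\begin{equation}\label{entries}
(a\delta_\tau)(\sigma)=\begin{cases}a(\sigma\tau^{-1})&\text{if }\dd(\sigma)=\dd(\tau),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
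The elements that vanish off $\T X$ form a copy of $C(X)$. They act diagonally, by $h\delta_\tau=h(\rr(\tau))\delta_\tau$. The \emph{conditional expectation} onto $C(X)$ is the contraction $E_\G(a)=a|_X$.
\end{nota}

\begin{df}
Let $\Nn$ be the set of those $n\in C_c(\G,\Sigma)$ for which $\supp(n)$ is a bisection. We say that $n\in\Nn$ \emph{peaks at} $\sigma\in\Sigma$ if $n(\sigma)=1=\|n\|_\infty$. In this case, $n$ agrees with $\delta_\sigma$ on $\Sigma\dd(\sigma)$.
\end{df}

The next facts are standard.

\begin{lma}\label{basic}
Let $\sigma\in\Sigma$.
\begin{enumerate}
\item[(i)] Every neighborhood of $\sigma_\bullet$ contains the support of an element peaking at $\sigma$.
\item[(ii)] If $n$ peaks at $\sigma$, then $\|n\|=\|n^*\|=1$, both $n^*n$ and $nn^*$ lie in $C(X)$, and $(n^*n)(\dd(\sigma))=1$. If also $m$ peaks at $\tau$ and $\dd(\sigma)=\rr(\tau)$, then $nm$ peaks at $\sigma\tau$.
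\item[(iii)] A map $\kappa$ from a topological space to $\Sigma$ is continuous if $f\circ\kappa$ is continuous for every $f\in C_c(\G,\Sigma)$.
\end{enumerate}
\end{lma}

\begin{proof}
Identify $\Sigma$ with $\T\times S$ over a small open bisection $S\ni\sigma_\bullet$, in such a way that $\sigma=(1,\sigma_\bullet)$. Choose $g\in C_c(S)$ with $0\leq g\leq1=g(\sigma_\bullet)$. Then $(\zeta,\gamma)\mapsto\overline\zeta g(\gamma)$ peaks at $\sigma$, which proves (i). If all functions of this form tend to $1$ along a net $(\zeta_i,\gamma_i)$ or, more generally, along any net in $\Sigma$, then the net eventually lies over $S$, its second coordinate tends to $\sigma_\bullet$, and hence its first coordinate tends to $1$. This proves (iii).

By \eqref{regular}, an element of $\Nn$ acts as a weighted partial permutation of the basis, so its norm is its supremum norm. The rest of (ii) holds because a convolution of elements of $\Nn$ has at most one nonzero term at each point.
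\end{proof}

The following is the notion of actor from \cite{MeyZhu}, adapted to twists.

\begin{df}\label{actor def}
Let $(\G,\Sigma)$ and $(\Hh,\Omega)$ be twists with unit spaces $X$ and $Y$. An \emph{actor} $\Sigma\curvearrowright\Omega$ consists of a continuous \emph{anchor} $\rho\colon Y\to X$ and a continuous map $(\sigma,\omega)\mapsto\sigma\cdot\omega\in\Omega$, defined when $\dd(\sigma)=\rho(\rr(\omega))$, such that
\begin{enumerate}
\item[(A1)] $\dd(\sigma\cdot\omega)=\dd(\omega)$ and $\sigma\cdot\omega=(\sigma\cdot\rr(\omega))\,\omega$;
\item[(A2)] $\rho(\rr(\sigma\cdot\omega))=\rr(\sigma)$;
\item[(A3)] $\rho(\rr(\omega))\cdot\omega=\omega$ and $\sigma\cdot(\tau\cdot\omega)=(\sigma\tau)\cdot\omega$;
\item[(A4)] $(\zeta\sigma)\cdot\omega=\zeta(\sigma\cdot\omega)$ for $\zeta\in\T$.
\end{enumerate}
The actor is \emph{free} if, for every $y\in Y$, the equation $\sigma\cdot y=y$ forces $\sigma=\rho(y)$.
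\end{df}

\begin{rem}\label{free inj}
For a free actor, the map $\sigma\mapsto\sigma\cdot y$ is injective on $\Sigma\rho(y)$. Indeed, if $\sigma\cdot y=\tau\cdot y$, then $\rr(\sigma)=\rr(\tau)$ by (A2), and $(\tau^{-1}\sigma)\cdot y=y$ by (A3).
\end{rem}

\section{Normalizers and the induced actor}

In this section, we prove Theorem~\ref{thmB}. The assumption $p\neq2$ enters only through the first lemma.

\begin{lma}\label{holder}
Let $p\in[1,\infty)\setminus\{2\}$, let $I$ be a set, and let $a$ and $b$ be contractions on $\ell^p(I)$ such that $ab$ is diagonal. If $ba\delta_j=\delta_j$ for some $j\in I$, then $a\delta_j\in\T\delta_i$ for some $i\in I$.
\end{lma}

\begin{proof}
Let $q$ be the conjugate exponent. We recall the equality case of H\"older's inequality: if $\|\xi\|_p\leq1$, $\|\eta\|_q\leq1$ and $\sum_k\xi_k\eta_k=1$, then
\begin{equation}\label{equality}
|\xi_k\eta_k|=|\xi_k|^p\qquad\text{for all }k.
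\end{equation}
Indeed, the termwise estimate $|\xi_k\eta_k|\leq|\xi_k|^p/p+|\eta_k|^q/q$, or $|\xi_k\eta_k|\leq|\xi_k|$ when $p=1$, must be an equality for every $k$.

The columns of a contraction lie in the unit ball of $\ell^p(I)$, and its rows lie in the unit ball of $\ell^q(I)$. Since $a\delta_j\neq0$, there is $i$ with $a_{ij}\neq0$. The diagonal operator $ab$ fixes $a\delta_j$, so $(ab)_{ii}=1$. Thus
\[\sum_k b_{jk}a_{kj}=1=\sum_k a_{ik}b_{ki}.\]
Applying \eqref{equality} to both sums gives
\[|a_{ij}|^p=|a_{ij}b_{ji}|=|b_{ji}|^p.\]
Hence $|b_{ji}|=|a_{ij}|$, and so $|a_{ij}|^p=|a_{ij}|^2$. As $p\neq2$, we get $|a_{ij}|=1$. Since $\|a\delta_j\|_p\leq1$, all other entries of $a\delta_j$ vanish.
\end{proof}

\begin{nota}\label{standing}
From now on, $p\in[1,\infty)\setminus\{2\}$, the pairs $(\G,\Sigma)$ and $(\Hh,\Omega)$ are twists over Hausdorff \'etale groupoids with compact unit spaces $X$ and $Y$, and
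\[\ph\colon F^p_\lambda(\G,\Sigma)\to F^p_\lambda(\Hh,\Omega)\]
is a unital contractive homomorphism.
\end{nota}

The next statement is usually obtained from hermitian elements; see \cite[Proposition~5.1]{CGT}. It also follows at once from the lemma.

\begin{prop}\label{anchor}
There is a continuous map $\rho\colon Y\to X$ such that $\ph(h)=h\circ\rho\in C(Y)$ for all $h\in C(X)$.
\end{prop}

\begin{proof}
Let $u\in C(X,\T)$ satisfy $\|u-1\|<1$, and let $y\in Y$. Lemma~\ref{holder}, applied to $a=\ph(u)$ and $b=\ph(\overline u)$, gives $\ph(u)\delta_y=\delta_\omega$ for some $\omega\in\Omega$. Since $\|\delta_\omega-\delta_y\|_p<1$, we have $\omega\in\T y$. By \eqref{entries}, the function $\ph(u)$ vanishes off $\T Y$, so $\ph(u)\in C(Y)$. Such elements $u$ span a dense subspace of $C(X)$, because $h=\lim_{t\to0}(e^{ith}-1)/(it)$ for real $h$. Thus $\ph$ restricts to a unital homomorphism $C(X)\to C(Y)$, and Gelfand duality provides $\rho$.
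\end{proof}

\begin{thm}\label{actor thm}
There is an actor $\Sigma\curvearrowright\Omega$ with anchor $\rho$ such that, for all $f\in C_c(\G,\Sigma)$ and $\omega\in\Omega$,
\begin{equation}\label{vector formula}
\ph(f)\delta_\omega=\sum_{\gamma\in\G\rho(\rr(\omega))}f(\widehat\gamma)\,\delta_{\widehat\gamma\cdot\omega},
\end{equation}
and
\begin{equation}\label{function formula}
\ph(f)(\omega)=\sum_{\sigma\,:\ \sigma\cdot\dd(\omega)=\omega}f(\sigma).
\end{equation}
\end{thm}

\begin{proof}
Fix $\omega\in\Omega$, and put $y=\rr(\omega)$ and $x=\rho(y)$. By Proposition~\ref{anchor}, we have $\ph(h)\delta_\omega=h(x)\delta_\omega$ for $h\in C(X)$.

\smallskip
\textbf{Claim:} \emph{If $f\in C_c(\G,\Sigma)$ vanishes on $\Sigma x$, then $\ph(f)\delta_\omega=0$.}
Define $h\in C(X)$ by $h(z)=\big(\sum_{\gamma\in\G z}|f(\widehat\gamma)|\big)^{1/2}$, so that $h(x)=0$. Put $g=f/(h\circ\dd)$ where $f\neq0$, and $g=0$ elsewhere. Since $|g|\leq|f|^{1/2}$, the function $g$ belongs to $C_c(\G,\Sigma)$. Now $f=gh$, so $\ph(f)\delta_\omega=h(x)\ph(g)\delta_\omega=0$, as claimed.

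\smallskip
Let $\sigma\in\Sigma x$ and let $n$ peak at $\sigma$. By Lemma~\ref{basic}(ii) and Proposition~\ref{anchor}, the operators $a=\ph(n)$ and $b=\ph(n^*)$ are contractions, $ab$ is diagonal, and $ba\delta_\omega=\delta_\omega$. By Lemma~\ref{holder}, there is a unique element $\sigma\cdot\omega\in\Omega$ with
\begin{equation}\label{definition}
\ph(n)\delta_\omega=\delta_{\sigma\cdot\omega}.
\end{equation}
It does not depend on $n$, by the claim. Given $f\in C_c(\G,\Sigma)$, choose $n_\gamma$ peaking at $\widehat\gamma$ for each of the finitely many $\gamma\in\G x\cap\supp(f)$. Then $f-\sum_\gamma f(\widehat\gamma)n_\gamma$ vanishes on $\Sigma x$, so the claim gives \eqref{vector formula}.

We now check the axioms. By \eqref{entries} and \eqref{definition}, we have $\dd(\sigma\cdot y)=y$ and $\ph(n)(\sigma\cdot y)=1$. So $\ph(n)\delta_\omega$ takes the value $1$ at $(\sigma\cdot y)\omega$, which gives (A1). For $h\in C(X)$, formula \eqref{vector formula} yields
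\[h(\rr(\sigma))\,\delta_{\sigma\cdot\omega}=\ph(hn)\delta_\omega=\ph(h)\delta_{\sigma\cdot\omega}=h\big(\rho(\rr(\sigma\cdot\omega))\big)\,\delta_{\sigma\cdot\omega},\]
which gives (A2). Axiom (A3) follows from \eqref{definition}, because $1$ peaks at every unit and a product of peaking elements peaks at the product. Axiom (A4) holds because $\zeta n$ peaks at $\zeta\sigma$.

For continuity, let $n\in\Nn$ and $g\in C_c(\Hh,\Omega)$, and let $(\sigma,y)$ vary subject to $\dd(\sigma)=\rho(y)$ and $n(\sigma)\neq0$. Then $\ph(n)\delta_y=n(\sigma)\delta_{\sigma\cdot y}$ by \eqref{vector formula}, so \eqref{entries} gives
\[\big(g^*\ph(n)\big)(y)=n(\sigma)\,\overline{g(\sigma\cdot y)}.\]
Hence $g(\sigma\cdot y)$ depends continuously on $(\sigma,y)$. By Lemma~\ref{basic}(iii) and (A1), the action is continuous.

Finally, $\ph(f)(\omega)$ is the value of $\ph(f)\delta_{\dd(\omega)}$ at $\omega$. In the expansion \eqref{vector formula} of this vector, $\gamma$ contributes only if it has a lift $\sigma$ with $\sigma\cdot\dd(\omega)=\omega$. By (A4) this lift is unique, and the contribution is $f(\sigma)$. This proves \eqref{function formula}.
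\end{proof}

\begin{rem}
We call this the actor \emph{induced} by $\ph$. For $p>1$ and effective groupoids, it is the actor of \cite[Theorem~4.12]{GG}. That actor is given on germs by $[n,\rho(y)]\cdot y=[\ph(n),y]$, where $[n,x]$ corresponds to the point of the fiber over $x$ at which $n$ is positive, and this agrees with \eqref{definition}.
\end{rem}

\section{Free actors and characterizations of embeddings}

In this section, we deduce Theorem~\ref{thmA}. We keep Notation~\ref{standing}, as well as the induced actor and its anchor $\rho$.

\begin{df}\label{diagram}
Let $(\K,\Lambda)$ be a twist over a Hausdorff \'etale groupoid. A diagram of twist homomorphisms
\[\Sigma\xleftarrow{\ \pi\ }\Lambda\xrightarrow{\ \iota\ }\Omega\]
is said to \emph{implement} $\ph$ if
\begin{enumerate}
\item[(i)] $\pi$ is fiberwise bijective, that is, it maps $\Lambda z$ bijectively onto $\Sigma\pi(z)$ for every unit $z$;
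\item[(ii)] $\iota$ is injective, has open image, and is bijective on units;
\item[(iii)] for all $f\in C_c(\G,\Sigma)$, we have $\ph(f)\circ\iota=f\circ\pi$, and $\ph(f)$ vanishes off $\iota(\Lambda)$.
\end{enumerate}
\end{df}

In the notation of \cite{GG}, condition (iii) reads $\ph=\iota_*\circ\pi^*$. Applying it to $f\in C(X)$ shows that
\begin{equation}\label{units}
\pi(z)=\rho(\iota(z))\qquad\text{for every unit }z\text{ of }\Lambda.
\end{equation}

\begin{prop}\label{freeness}
The conditions below are equivalent.
\begin{enumerate}
\item[(a)] The induced actor is free.
\item[(b)] Some diagram implements $\ph$.
\item[(c)] $E_\Hh\circ\ph=\ph\circ E_\G$.
\end{enumerate}
When they hold, one can take $\Lambda=\Sigma\cdot Y\subseteq\Omega$ in (b), with $\K$ an open subgroupoid of $\Hh$ containing $Y$.
\end{prop}

\begin{proof}
Assume (a), and put $\Lambda=\{\sigma\cdot y: y\in Y,\ \sigma\in\Sigma\rho(y)\}$. This set contains $Y$ and is $\T$-invariant. For $\omega=\tau\cdot y$ and $\sigma\in\Sigma\rr(\tau)$, axioms (A1)--(A3) give
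\begin{equation}\label{product}
(\sigma\cdot\rr(\omega))\,\omega=(\sigma\tau)\cdot y.
\end{equation}
So $\Lambda$ is closed under products and, taking $\sigma=\tau^{-1}$, under inverses. Since $\dd(\sigma\cdot y)=y$, Remark~\ref{free inj} shows that $\pi(\sigma\cdot y)=\sigma$ is a well-defined, fiberwise bijective map. It is multiplicative by \eqref{product}, and commutes with $\T$ by (A4). Formula \eqref{function formula} now says that $\ph(f)$ equals $f\circ\pi$ on $\Lambda$ and vanishes elsewhere.

Since each $\ph(f)$ is continuous, the set $\Lambda=\bigcup_f\{\omega:\ph(f)(\omega)\neq0\}$ is open, and $\pi$ is continuous by Lemma~\ref{basic}(iii). Thus $\Lambda$ is the restriction of $\Omega$ to an open subgroupoid $\K\supseteq Y$ of $\Hh$. With $\iota$ the inclusion, we obtain (b) and the last assertion.

Assume (b). For $f\in C_c(\G,\Sigma)$ and $y\in Y$, equation \eqref{units} gives
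\[\ph(f)(y)=f(\rho(y))=\ph(E_\G(f))(y).\]
So (c) holds by density.

Assume (c), and suppose that $\sigma\cdot y=y$. If $n$ peaks at $\sigma$, then \eqref{definition} gives
\[1=\ph(n)(y)=\ph(E_\G(n))(y)=n(\rho(y))=\delta_\sigma(\rho(y)).\]
Hence $\sigma=\rho(y)$, which proves (a).
\end{proof}

\begin{prop}\label{automatic}
The induced actor is free if $\G$ is principal, or if $\G$ is effective and $\rho$ is open.
\end{prop}

\begin{proof}
Suppose that $\sigma\cdot y=y$ and $\sigma\neq\rho(y)$. Then $\sigma_\bullet\notin X$ by (A3) and (A4). As $X$ is closed, some $n$ peaking at $\sigma$ has support $S$ disjoint from $X$. The set $W=\{w\in Y:\ph(n)(w)\neq0\}$ is open and contains $y$. For $w\in W$, formula \eqref{function formula} provides $\tau\in\Sigma\rho(w)$ with $\tau_\bullet\in S$ and $\tau\cdot w=w$. By (A2), we have $\rr(\tau)=\rho(w)=\dd(\tau)$. Since $S$ is a bisection, it follows that $S\cap\dd^{-1}(\rho(W))$ is a nonempty set of isotropy elements, none of which is a unit. So $\G$ is not principal. If $\rho$ is open, then this set is open, and $\G$ is not effective.
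\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\ph$ be as in Notation~\ref{standing}. The conditions below are equivalent.
\begin{enumerate}
\item $\ph$ is implemented by a diagram in which $\pi$ is onto.
\item $\ph$ is an isometry and $E_\Hh\circ\ph=\ph\circ E_\G$.
\item $\ph$ is injective on $C(X)$ and $E_\Hh\circ\ph=\ph\circ E_\G$.
\end{enumerate}
In (1), one can take $\Lambda=\Sigma\cdot Y$, and then $\K$ is effective whenever $\Hh$ is.

Suppose in addition that $\G$ is principal, or that $\G$ is effective and $\rho$ is open. Then the induced actor is free, $\ph$ is implemented by a diagram in which $\pi$ need not be onto, and $\ph$ is an isometry if and only if it is injective on $C(X)$.
\end{thm}

\begin{proof}
Each of (1), (2) and (3) implies the three conditions of Proposition~\ref{freeness}. By Proposition~\ref{automatic}, so does the additional hypothesis. We may therefore assume these conditions and fix an implementing diagram. It remains to show that surjectivity of $\pi$, injectivity of $\ph$ on $C(X)$, and $\ph$ being an isometry are all equivalent to surjectivity of $\rho$.

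By \eqref{units} and fiberwise bijectivity, $\pi(\Lambda)=\dd^{-1}(\rho(Y))$. So $\pi$ is onto if and only if $\rho$ is. Since $\rho(Y)$ is closed, this happens if and only if $\ph$ is injective on $C(X)$, and in particular it happens if $\ph$ is an isometry.

Conversely, let $\rho$ be onto. Given $x\in X$, choose $y\in Y$ with $\rho(y)=x$. By Remark~\ref{free inj} and (A4), the rule $V\delta_\tau=\delta_{\tau\cdot y}$ defines an isometry $V\colon\ell^p(\Sigma x)\to\ell^p(\Omega)$. For $f\in C_c(\G,\Sigma)$ and $\tau\in\Sigma x$, formulas \eqref{vector formula} and \eqref{regular}, together with (A2) and (A3), give
\[\ph(f)V\delta_\tau=\sum_{\gamma\in\G\rr(\tau)}f(\widehat\gamma)\,\delta_{(\widehat\gamma\tau)\cdot y}=V\lambda_x(f)\delta_\tau.\]
Hence $\|\ph(f)\|\geq\sup_x\|\lambda_x(f)\|=\|f\|$. As $\ph$ is contractive, it is an isometry.

The assertion about $\Lambda$ and $\K$ follows from Proposition~\ref{freeness}, since an open subgroupoid of an effective groupoid is effective.
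\end{proof}

\begin{rem}\label{untwisted}
Suppose that both twists are trivial. Then $\Sigma\cdot Y=\T\times\K$, and $\pi$ has the form $\pi(\zeta,\eta)=(\zeta\,\overline{c(\eta)},\pi_0(\eta))$ for continuous homomorphisms $\pi_0\colon\K\to\G$ and $c\colon\K\to\T$. For $f\in C_c(\G)$, condition (1) becomes
\[\ph(f)=c\cdot(f\circ\pi_0)\ \text{ on }\K,\qquad \ph(f)=0\ \text{ on }\Hh\setminus\K.\]
The factor $c$ does not appear in the untwisted statement \cite[Theorem~A]{GG}, but it cannot be dropped. For example, let $\G=\Hh$ be the full equivalence relation on two points, whose algebra is $\mathcal{B}(\ell^p(\{1,2\}))$. Conjugation by $\operatorname{diag}(1,-1)$ satisfies (2), yet it does not preserve nonnegative functions. The twisted statement \cite[Theorem~4.20]{GG} is unaffected, because there $c$ is part of $\pi$.
\end{rem}

\end{document}
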